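# An elementary proof of Szymik's theorem on automorphism groups of free nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szymik proved that the automorphism groups of free nilpotent groups have the same stable homology as $GL(\mathbb Z)$, with coefficients in any rational polynomial functor. We give a short proof that uses only textbook group homology. Stable K-theory and functor homology are replaced by one observation: the matrices $g\oplus g$ commute with a shear. The proof does not need the functor to be polynomial.

## 1. Introduction

Let $N_c^r=F_r/\Gamma_{c+1}F_r$ be the free nilpotent group of rank $r$ and class $c$. Extend automorphisms by fixing the new generators, and put $\operatorname{Aut}(N_c^\infty)=\operatorname{colim}_r\operatorname{Aut}(N_c^r)$. Write $GL_r=GL_r(\mathbb Z)=\operatorname{Aut}(N_1^r)$.

Let $\mathbf{ab}$ be the category of the groups $\mathbb Z^r$ and all their homomorphisms. For a functor $V$ on $\mathbf{ab}$, put $V_\infty=\operatorname{colim}_rV(\mathbb Z^r)$. The group $\operatorname{Aut}(N_c^\infty)$ acts on $V_\infty$ through $GL_\infty$.

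**Theorem 1.** *Let $V$ be any functor from $\mathbf{ab}$ to rational vector spaces. For every $c\ge1$, the canonical map*
$$H_*(\operatorname{Aut}(N_c^\infty);V_\infty)\longrightarrow H_*(GL_\infty;V_\infty)$$
*is an isomorphism.*

### Previous proofs

For polynomial $V$, this is the main theorem of Szymik [11, Theorem 1.1], who applies it to outer automorphism groups and to mapping class groups of nil-manifolds. A spectral sequence reduces the theorem to the vanishing of certain twisted homology groups of $GL_\infty$. That vanishing is the difficult part. I know two earlier ways to obtain it.

1. Szymik passes to Waldhausen's stable K-theory. He identifies this with bifunctor homology by Scorichenko's theorem (see [5, 6]), and then applies Pirashvili's vanishing lemma.
2. One can decompose the coefficients into irreducible algebraic representations, check that they are nontrivial, and quote Borel's vanishing theorem [3]. I regard this route as folklore; see [7] and [12, §5.3] for the same method applied to other groups. It is brief, but it leaves the difficulty inside Borel's theorem, whose proof is analytic.

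### What is new

We prove the required vanishing directly, from the Künneth formula and one matrix identity (Lemma 2). Theorem 1 then follows by induction on $c$. Sections 2 and 3 contain the whole proof.

The proof uses no theorem about the homology of general linear groups, not even homological stability. It also uses no functor homology, no representation theory and no theory of free Lie algebras. It removes the hypothesis that $V$ is polynomial at no extra cost.

Section 4 is a complement and is not needed for Theorem 1. It shows that $\mathbb Q$ can be replaced by $\mathbb Z[1/c!]$.

Several ideas have precedents. Cancelling a block summand in stable homology goes back to Quillen [9]. Killing polynomial coefficients by an alternating sum is the idea behind Scorichenko's criterion [5]. For $a=0$ and polynomial $V$, Lemma 2 is a case of Betley's theorem [2]. Induction on $c$ with an enlarged class of coefficients is used in [10].

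### Standard facts

A homomorphism $\rho\colon G\to G'$ and a $\rho$-equivariant map of modules $\varphi\colon M\to M'$ induce a map $(\rho,\varphi)_*\colon H_*(G;M)\to H_*(G';M')$, which is additive in $\varphi$. Inner automorphisms act trivially on homology [4, III.8.1], so
$$(\rho,u\varphi)_*=(\rho,\varphi)_*\qquad\text{if $u\in G'$ commutes with $\rho(G)$.}\tag{1}$$

We also use the following facts from [4]:

- homology commutes with filtered colimits;
- the Künneth formula;
- the Lyndon–Hochschild–Serre spectral sequence;
- the natural isomorphism $H_k(K;\mathbb Q)\cong\Lambda^k(K\otimes\mathbb Q)$ for abelian groups $K$.

## 2. The vanishing lemma

Let $M$ be a functor on $\mathbf{ab}^{op}\times\mathbf{ab}$. Put $M_r=M(\mathbb Z^r,\mathbb Z^r)$, with $g\in GL_r$ acting as $M(g^{-1},g)$. For $m\ge r$, let $i\colon\mathbb Z^r\to\mathbb Z^m$ and $p\colon\mathbb Z^m\to\mathbb Z^r$ be the inclusion of, and the projection onto, the first $r$ coordinates. The stabilization map $\sigma=M(p,i)\colon M_r\to M_m$ satisfies
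$$(g\oplus h)\,\sigma=\sigma\,g\qquad(g\in GL_r,\ h\in GL_{m-r}).\tag{2}$$
Put $M_\infty=\operatorname{colim}_rM_r$.

We say that a bifunctor $D$ with values in rational vector spaces has *type $(a,b)$* if it is a quotient of
$$T^{a,b}(X,Y)=\mathbb Q\otimes(X^*)^{\otimes a}\otimes Y^{\otimes b},\qquad X^*=\operatorname{Hom}(X,\mathbb Z).$$
Types add under tensor products and pass to quotients. We write $D\otimes V$ for the bifunctor $(X,Y)\mapsto D(X,Y)\otimes V(Y)$.

**Lemma 2.** *Let $D$ have type $(a,b)$ with $a<b$. Let $V$ be any functor from $\mathbf{ab}$ to rational vector spaces, and put $M=D\otimes V$. Then $H_*(GL_\infty;M_\infty)=0$.*

*Proof.* Let $d\ge0$, and assume inductively that $H_e(GL_\infty;M_\infty)=0$ for all $e<d$. Let $G=GL_r$ and $x\in H_d(G;M_r)$. We must show that some stabilization of $x$ is zero.

*Step 1: stabilization agrees with doubling.* Let $GL_\infty\times G$ act on $M_\infty$ through its first factor. By the Künneth formula and the inductive hypothesis, the first projection induces an isomorphism
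$$H_d(GL_\infty\times G;M_\infty)\xrightarrow{\ \cong\ }H_d(GL_\infty;M_\infty).$$
The homomorphisms $g\mapsto(g,1)$ and $g\mapsto(g,g)$ from $G$ to $GL_\infty\times G$ have the same first projection. They therefore send $x$ to the same class. Since homology commutes with filtered colimits, the two images already agree in $H_d(GL_n\times G;M_n)$ for some $n\ge r$.

Put $m=n+r$. By (2), we can push this equality forward along the block sum $GL_n\times G\to GL_m$ and the stabilization $M_n\to M_m$. We find that the stabilization of $x$ in $H_d(GL_m;M_m)$ equals $(\delta,\sigma)_*x$, where
$$\delta(g)=g\oplus1_{n-r}\oplus g.$$

*Step 2: doubling induces zero.* Let $j\colon\mathbb Z^r\to\mathbb Z^m$ and $q\colon\mathbb Z^m\to\mathbb Z^r$ be the inclusion of, and the projection onto, the last $r$ coordinates. The maps $i,j,p,q$ are all equivariant when $G$ acts on $\mathbb Z^m$ through $\delta$. So for each $t\in\mathbb Z$ we have $\delta$-equivariant maps $M_r\to M_m$ given by
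$$\alpha_t=D(p+tq,\ j)\otimes V(i),\qquad\beta_t=D(p,\ j+ti)\otimes V(i).$$
The shear
$$u_t=1+t\,iq=\begin{pmatrix}1_r&0&t\,1_r\\0&1_{n-r}&0\\0&0&1_r\end{pmatrix}\in GL_m$$
commutes with $\delta(G)$. It satisfies
$$(p+tq)\,u_t^{-1}=p,\qquad u_t\,j=j+ti,\qquad u_t\,i=i.$$
Hence $u_t\alpha_t=\beta_t$, and (1) gives
$$(\delta,\alpha_t)_*=(\delta,\beta_t)_*\qquad\text{for all }t\in\mathbb Z.\tag{3}$$

Now $M_r$ is spanned by the images of the tensors $\xi_1\otimes\dots\otimes\xi_a\otimes y_1\otimes\dots\otimes y_b\otimes v$. On such an element, the value of $\alpha_t$ is a polynomial in $t$ of degree at most $a<b$. The value of $\beta_t$ is a polynomial in $t$ of degree at most $b$, and its coefficient of $t^b$ is the value of $D(p,i)\otimes V(i)=\sigma$. Taking $b$-th differences gives
$$\sum_{t=0}^b(-1)^{b-t}\binom bt\alpha_t=0,\qquad\sum_{t=0}^b(-1)^{b-t}\binom bt\beta_t=b!\,\sigma.$$
By (3) and additivity, $b!\,(\delta,\sigma)_*=0$. Thus $(\delta,\sigma)_*x=0$, and by Step 1 the class $x$ vanishes in rank $m$. ∎

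## 3. Proof of Theorem 1

We first recall a classical extension [1, 10], with its proof.

Fix $c\ge2$ and put $L(\mathbb Z^r)=\Gamma_cN_c^r$. This subgroup of $N_c^r$ is central and lies in the commutator subgroup. The quotient by it is $N_{c-1}^r$.

In a group of class $c$, the $c$-fold commutator is multiplicative in each variable. It therefore induces a surjection $(\mathbb Z^r)^{\otimes c}\to L(\mathbb Z^r)$. Every homomorphism $\mathbb Z^r\to\mathbb Z^s$ lifts to $N_c^r\to N_c^s$, and the surjection shows that the restriction of the lift to $L(\mathbb Z^r)$ does not depend on the lift. So $L$ is a quotient functor of $Y\mapsto Y^{\otimes c}$. Put
$$K(X,Y)=\operatorname{Hom}(X,L(Y))=X^*\otimes L(Y).$$
Then $K_{\mathbb Q}=K\otimes\mathbb Q$ has type $(1,c)$.

**Lemma 3.** *There is an extension*
$$0\to K_\infty\to\operatorname{Aut}(N_c^\infty)\to\operatorname{Aut}(N_{c-1}^\infty)\to1$$
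*in which the quotient acts on $K_\infty$ through the natural action of $GL_\infty$.*

*Proof.* Write $\bar z\in\mathbb Z^r$ for the image of $z\in N_c^r$. Since $L(\mathbb Z^r)$ is central, the endomorphisms of $N_c^r$ that induce the identity on $N_{c-1}^r$ are exactly the maps
$$\theta_f(z)=z\,f(\bar z),\qquad f\in K_r.$$
Since $L(\mathbb Z^r)$ lies in the commutator subgroup, $\theta_f\theta_{f'}=\theta_{f+f'}$. In particular, each $\theta_f$ is invertible.

Given an automorphism of $N_{c-1}^r$, use freeness to lift it and its inverse to endomorphisms of $N_c^r$. Both composites of the lifts have the form $\theta_f$, so the lifts are automorphisms. This gives the extension in rank $r$.

Conjugation by an automorphism with abelianization $g$ sends $\theta_f$ to $\theta_{L(g)fg^{-1}}$. Stabilization sends $\theta_f$ to $\theta_{L(i)fp}$. Now pass to the colimit. ∎

Theorem 1 is the case $D=T^{0,0}=\mathbb Q$ of the following statement.

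**Proposition 4.** *Let $D$ have type $(a,b)$ with $a\le b$. Let $V$ be any functor from $\mathbf{ab}$ to rational vector spaces, and put $M=D\otimes V$. Then the canonical map*
$$H_*(\operatorname{Aut}(N_c^\infty);M_\infty)\to H_*(GL_\infty;M_\infty)$$
*is an isomorphism for every $c\ge1$.*

*Proof.* We use induction on $c$, for all $D$ at once. For $c=1$ the map is the identity.

Let $c\ge2$. The abelian group $K_\infty$ acts trivially on $M_\infty$. So the spectral sequence of the extension in Lemma 3 reads
$$E^2_{s,k}=H_s\big(\operatorname{Aut}(N_{c-1}^\infty);(\Lambda^kK_{\mathbb Q}\otimes D\otimes V)_\infty\big)\ \Longrightarrow\ H_{s+k}(\operatorname{Aut}(N_c^\infty);M_\infty).$$
The bifunctor $\Lambda^kK_{\mathbb Q}\otimes D$ has type $(a+k,\ b+ck)$. For $k\ge1$ we have $a+k<b+ck$, so the inductive hypothesis and Lemma 2 give
$$E^2_{s,k}\cong H_s\big(GL_\infty;(\Lambda^kK_{\mathbb Q}\otimes D\otimes V)_\infty\big)=0.$$
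Therefore the edge map
$$H_*(\operatorname{Aut}(N_c^\infty);M_\infty)\to H_*(\operatorname{Aut}(N_{c-1}^\infty);M_\infty)$$
is an isomorphism. By the inductive hypothesis, its target maps isomorphically to $H_*(GL_\infty;M_\infty)$. ∎

This completes the proof of Theorem 1.

## 4. Complement: it suffices to invert $c!$

The introduction of [11] raises the question of torsion in the relative homology. Using more than two copies of $g$, the method above bounds the primes that can occur.

**Theorem 5.** *Let $c\ge1$ and $R=\mathbb Z[1/c!]$. The map in Theorem 1 is an isomorphism for every functor $V$ from $\mathbf{ab}$ to $R$-modules. In particular, the relative integral homology groups of $\operatorname{Aut}(N_c^\infty)\to GL_\infty$ are torsion groups involving only primes at most $c$.*

*Proof.* We may assume $c\ge2$. Define $T^{a,b}$ with $R$ in place of $\mathbb Q$. For $2\le e\le c$, let $L_e$ be the functor $L$ for class $e$, and put $K^{(e)}(X,Y)=R\otimes X^*\otimes L_e(Y)$.

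We need two classical results [8, Chapter 5]. By the Magnus–Witt theorem, $L_e(Y)$ is the degree $e$ part of the free Lie ring on $Y$, and it is free abelian. By the Dynkin–Specht–Wever theorem, the bracket map $Y^{\otimes e}\to L_e(Y)$ has a natural section once $e$ is inverted. Thus $K^{(e)}$ is a retract of $T^{1,e}$.

*Reduction.* Put $W=T^{1,2}\oplus\dots\oplus T^{1,c}$. It suffices to prove
$$H_*(GL_\infty;M_\infty)=0\qquad\text{for }M=\Lambda^kW\otimes V,\ k\ge1.\tag{4}$$
Indeed, assume (4). We show by induction on $e=1,\dots,c$ that $\operatorname{Aut}(N_e^\infty)\to GL_\infty$ is a homology isomorphism for all coefficients
$$\Lambda^{k_{e+1}}K^{(e+1)}\otimes\dots\otimes\Lambda^{k_c}K^{(c)}\otimes V.$$
The case $e=1$ is trivial, and the case $e=c$ is the theorem. The inductive step is that of Proposition 4. The kernel in Lemma 3 is torsion-free abelian, so its integral homology is its exterior algebra [4, V.6.4], which is also torsion-free. Row $k_e$ of the spectral sequence therefore has the above coefficients tensored with $\Lambda^{k_e}K^{(e)}$. For $k_e\ge1$, this is a retract of a bifunctor in (4), so the row vanishes.

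*Proof of (4).* Use induction on the homological degree $d$, and let $x\in H_d(GL_r;M_r)$. Fix $\ell>2ck$. Step 1 of Lemma 2 still applies, since the Tor terms in the Künneth formula involve only degrees below $d$. This time, push forward along $(h,g)\mapsto h\oplus g^{\oplus(\ell-1)}$. Then a stabilization of $x$ equals $(\delta,\sigma)_*x$, where
$$\delta(g)=g\oplus1_{n-r}\oplus g^{\oplus(\ell-1)}\in GL_m,\qquad m=n+(\ell-1)r.$$

Identify $\mathbb Z^m$ with $(\mathbb Z^\ell\otimes\mathbb Z^r)\oplus\mathbb Z^{n-r}$ so that $\delta(g)=(1\otimes g)\oplus1$. Each $y\in\mathbb Z^\ell$ gives an equivariant map $i_y\colon\mathbb Z^r\to\mathbb Z^m$, and each $\xi\in(\mathbb Z^\ell)^*$ gives an equivariant map $p_\xi\colon\mathbb Z^m\to\mathbb Z^r$. We arrange that $i=i_\varepsilon$ and $p=p_{\varepsilon^*}$, where $\varepsilon$ is the first basis vector of $\mathbb Z^\ell$.

Define equivariant maps $\mu_w\colon W_r\to W_m$, linear in $w\in W_\ell$, as follows. For $w=\xi\otimes y_1\otimes\dots\otimes y_e$, let $\mu_w$ be $p_\xi^*\otimes i_{y_1}\otimes\dots\otimes i_{y_e}$ on the summand $T^{1,e}$ and zero on the other summands. Put
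$$F(w)=(\delta,\ \Lambda^k\mu_w\otimes V(i))_*\,x.$$
Then $F(0)=0$ and $F\big(\sum_e\varepsilon^*\otimes\varepsilon^{\otimes e}\big)=(\delta,\sigma)_*x$. So it suffices to show that $F$ is constant.

All $(k+1)$-fold differences of $F$ vanish. By (1), $F$ is invariant under the stabilizer $S\le GL_\ell$ of $\varepsilon$. Suppose $F$ is not constant, and let $a\in\{1,\dots,k\}$ be the largest order of a nonzero difference. The $a$-fold difference is then a nonzero $S$-invariant multi-additive map on $(W_\ell)^a$. Restricting to one summand of $W_\ell^{\otimes a}$ gives a nonzero $S$-invariant linear map $f$ on $T^{a,b}_\ell$, for some $b$ with $2a\le b\le ca$.

Let $\xi_1\otimes\dots\otimes\xi_a\otimes y_1\otimes\dots\otimes y_b$ be a standard basis tensor. Since $\ell>2b$, we can choose distinct basis vectors $z_1,\dots,z_b$ different from $\varepsilon,y_1,\dots,y_b$. For $\tau\in\{0,1\}^b$, put $u_\tau=1+\sum_h\tau_h\,y_hz_h^*\in S$. Invariance gives
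$$f(\xi_1u_\tau,\dots,\xi_au_\tau;\ z_1,\dots,z_b)=f(\xi_1,\dots,\xi_a;\ z_1+\tau_1y_1,\dots,z_b+\tau_by_b).$$
Take the alternating sum over $\tau$. The left side gives zero, because it has degree at most $a<b$ in $\tau$. The right side gives $\pm f(\xi_1,\dots,\xi_a;y_1,\dots,y_b)$. Hence $f=0$, a contradiction. ∎
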